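\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}
\title{Quantitative Limit Theorems for Self-Normalized Sums with Non-Gaussian Limiting Laws\thanks{Keywords: self-normalized sums, Student's statistic, stable laws, Berry--Esseen inequality, moderate deviations. MSC 2020: 60F05; 60F10; 60E07; 62E20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the observations are attracted to a strictly stable law of index $\alpha\in(0,2)$, their self-normalized sum converges to the non-Gaussian law of Logan, Mallows, Rice and Shepp. We prove the Berry--Esseen theorem and the Cram\'er-type theorem for this convergence. The Berry--Esseen inequality holds for every initial law. For symmetric Pareto observations it gives the exact order $n^{1-2/\alpha}$ for all $\alpha\in(0,2)$, so that for $\alpha<1$ the self-normalized sum converges faster than the ordinary sum. We then find the exact asymptotics of the tail probabilities in the whole range $1\ll x\ll\sqrt n$, without any second order assumption. This sharpens the logarithmic asymptotics of Shao. It also yields the optimal zone in which the limiting law approximates the tails with vanishing relative error.
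\end{abstract}

\section{Introduction}
\subsection{Overview and main results}
Let $X,X_1,X_2,\dots$ be independent and identically distributed (i.i.d.) real random variables, and set
\[
S_n=\sum_{i=1}^nX_i,\qquad V_n^2=\sum_{i=1}^nX_i^2,\qquad T_n=\frac{S_n}{V_n},
\]
with $0/0=0$. Student's statistic is an increasing function of $T_n$. When $T_n$ is asymptotically normal, the quality of the approximation is described by the Berry--Esseen bound of Bentkus and G\"otze \cite{BG96} and by the Cram\'er-type theorems of \cite{Shao99,JSW03}. For heavier tails, Logan, Mallows, Rice and Shepp \cite{LMRS73} found in 1973 that $T_n$ has a non-Gaussian limit. To our knowledge, neither result has had a counterpart for this limit: no rate of convergence was available, and moderate deviation probabilities were known only on the logarithmic scale \cite{Shao97,JSZ08}. This paper provides both counterparts, with optimal exponents.

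We first describe the limit. Fix $\alpha\in(0,2)$ and $p\in[0,1]$, put $q=1-p$, and let
\[
\nu(du)=\alpha\left(p\one_{u>0}+q\one_{u<0}\right)|u|^{-1-\alpha}du.
\]
If $\alpha\neq1$, put $m=\alpha(p-q)/(1-\alpha)$. If $\alpha=1$, we require $p=q$ and let $m$ be any real number. For a Poisson process $\Pi$ with intensity $\nu$, define
\[
S=m+\lim_{\eta\downarrow0}\Big(\sum_{u\in\Pi,\,|u|>\eta}u-\int_{\eta<|u|\le1}u\,\nu(du)\Big),\qquad V^2=\sum_{u\in\Pi}u^2,\qquad T=\frac SV .
\]
With $G(u)=\Pp(|X|>u)$, the usual condition for $T_n$ to converge in law to $T$ is the following.
\begin{itemize}
\item[(A)] $G$ is regularly varying with index $-\alpha$ and, as $u\to\infty$,
\[
\frac{\Pp(X>u)}{G(u)}\longrightarrow p,\qquad \frac{\E X\one_{|X|\le u}}{uG(u)}\longrightarrow m .
\]
\end{itemize}
By Karamata's theorem, the last requirement is automatic if $\alpha<1$ and means $\E X=0$ if $\alpha>1$.

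Our first result bounds $\Delta_n=\sup_{x\in\R}|\Pp(T_n\le x)-\Pp(T\le x)|$ by a distance between L\'evy measures. For a random variable $Y$ and a real number $n>0$, let
\[
D(u)=\begin{cases}n\Pp(Y>u)-pu^{-\alpha},&u>0,\\ q|u|^{-\alpha}-n\Pp(Y<u),&u<0,\end{cases}
\]
let $w(u)=(-1)\vee(u\wedge1)$, and set
\begin{equation}\label{eq:delta}
\delta(Y,n)=\sup_{u\ne0}\,(1\wedge u^2)|D(u)|+\int_{-1}^1|uD(u)|\,du+\big|n\E w(Y)-(m+p-q)\big|.
\end{equation}

\begin{thm}\label{thm:BE}
There is a constant $C$, depending only on $\alpha$ and $m$, such that for every real random variable $X$, every integer $n\ge1$ and every $a>0$,
\[
\Delta_n\le C\left(\delta(X/a,n)+n^{1-\frac2\alpha}+|p-q|\,n^{-\frac1\alpha}\right).
\]
\end{thm}

No density is assumed, so lattice laws are covered. Under (A), the right-hand side tends to $0$ when $a=a_n$ satisfies $nG(a_n)\sim1$. To get explicit rates, we use the following condition, where $\gamma>0$.
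\begin{itemize}
\item[(B)] Condition (A) holds and, as $u\to\infty$,
\[
\Pp(X>u)=pu^{-\alpha}+O(u^{-\alpha-\gamma}),\qquad \Pp(X<-u)=qu^{-\alpha}+O(u^{-\alpha-\gamma}).
\]
\end{itemize}
A common constant in front of $p$ and $q$ can be removed by rescaling $X$, which does not change $T_n$. Put
\[
\sigma=\begin{cases}\min(\gamma,2-\alpha)&\text{if $\alpha\ge1$ or $X$ is symmetric,}\\ \min(\gamma,1-\alpha)&\text{otherwise.}\end{cases}
\]
Let $\ell(a)=\log a$ if the two entries of this minimum are equal, and $\ell(a)=1$ otherwise. Optimality will be tested on the symmetric laws given, for $u>0$, by
\begin{align}
G(u)&=1\wedge u^{-\alpha}, &&\text{for which }\sigma=2-\alpha,\label{eq:P1}\\
G(u)&=1\wedge(u^{-\alpha}+u^{-\alpha-\gamma}),\quad 0<\gamma<2-\alpha, &&\text{for which }\sigma=\gamma.\label{eq:P2}
\end{align}

\begin{thm}\label{thm:rates}
Under {\rm(B)}, $\Delta_n=O(n^{-\sigma/\alpha}\ell(n))$. For the laws \eqref{eq:P1} and \eqref{eq:P2}, $\Delta_n$ is exactly of order $n^{-\sigma/\alpha}$.
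\end{thm}

These bounds contain no term of order $n^{-1}$, unlike those for ordinary sums. For instance, under \eqref{eq:P1} with $\alpha<1$, the characteristic function of $n^{-1/\alpha}S_n$ is $e^{-A|t|^\alpha}(1-A^2|t|^{2\alpha}/(2n)+o(1/n))$ for some $A>0$. The ordinary sum therefore converges no faster than $n^{-1}$, while $\Delta_n$ is of the smaller order $n^{1-2/\alpha}$.

We turn to the tails, and assume $p>0$ if $\alpha<1$, since otherwise $T<0$. Let $g(u)=2u-u^2$ and, for $b>0$ and $\operatorname{Re}t>0$,
\[
K(t)=2mt+\int_\R\big(e^{tg(u)}-1-2tu\one_{|u|\le1}\big)\nu(du),\qquad \varphi(b,t)=\E e^{tg(bX)}.
\]
The function $K$ has a unique zero $\tau$ in $(0,\infty)$, by Lemma \ref{lem:K} below. Following \cite{JSZ08}, set
\[
\lambda_n(x)=\inf_{b>0}\,\sup_{t>0}\,\big(tx^2-n\log\varphi(b,t)\big).
\]

\begin{thm}\label{thm:MD}
Assume {\rm(A)}, with $p>0$ if $\alpha<1$. If $x=x_n\to\infty$ and $x=o(\sqrt n)$, then
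\begin{equation}\label{eq:MD}
\Pp(T_n>x)\sim\frac{e^{-\lambda_n(x)}}{\alpha\sqrt{\pi\tau}\,x},\qquad\qquad \Pp(T>x)\sim\frac{e^{-\tau x^2}}{\alpha\sqrt{\pi\tau}\,x}.
\end{equation}
For small $b$, the equation $\varphi(b,t)=1$ has a unique positive root $t_b$, and $t_b\to\tau$ as $b\to0$. Moreover, for large $n$,
\begin{equation}\label{eq:lundberg}
\lambda_n(x)=x^2t_{b},\quad\text{for some $b=b(n)$ such that }\ nG(1/b)\sim x^2/K'(\tau).
\end{equation}
\end{thm}

The Cram\'er-type theorem follows from Theorems \ref{thm:BE} and \ref{thm:MD}.

\begin{thm}\label{thm:cramer}
Assume {\rm(B)}, with $p>0$ if $\alpha<1$. If $x_n=o\big((n^\sigma/\ell(n)^\alpha)^{\frac1{2(\alpha+\sigma)}}\big)$, then
\[
\sup_{0\le x\le x_n}\left|\frac{\Pp(T_n>x)}{\Pp(T>x)}-1\right|\longrightarrow0 .
\]
This zone cannot be enlarged for the laws \eqref{eq:P1} and \eqref{eq:P2}. For each of them there is $\theta\neq0$ such that, whenever $x\to\infty$ and $x=o(\sqrt n)$,
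\begin{equation}\label{eq:correction}
\frac{\Pp(T_n>x)}{\Pp(T>x)}=(1+o(1))\exp\left((\theta+o(1))\,x^2\Big(\frac{x^2}n\Big)^{\sigma/\alpha}\right).
\end{equation}
\end{thm}

For the Pareto law \eqref{eq:P1}, the zone is $x=o(n^{(2-\alpha)/4})$. We do not claim that the logarithmic factor $\ell$ is necessary, and our lower bounds concern symmetric laws only.

\subsection{Literature review on self-normalized approximations}
The law of $T$ was found in \cite{LMRS73} and was related to series over Poisson points by LePage, Woodroofe and Zinn \cite{LWZ81}. The initial laws for which $T_n$ converges were characterized by Gin\'e, G\"otze and Mason \cite{GGM97} for the normal limit, and by Chistyakov and G\"otze \cite{CG04} in general. These results are qualitative. Moments of such limits are studied in the recent paper \cite{MMW26}.

For the normal limit, Berry--Esseen bounds are proved in \cite{BG96} and exact rates in \cite{HW04}. Under a finite third moment, the normal tail approximation holds for $x=o(n^{1/6})$ \cite{Shao99,JSW03}. Recent refinements such as \cite{SZ26} also concern Gaussian approximation. Rates for ordinary sums with a stable limit are classical \cite{Hall81,CW92,dHP99}, but they give no control on the joint law of $(S_n,V_n^2)$.

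The closest antecedent of Theorem \ref{thm:MD} is due to Shao \cite{Shao97}. Under essentially the same assumptions, he proved that $\log\Pp(T_n\ge x)\sim-\tau x^2$. Jing, Shao and Zhou \cite{JSZ08} obtained $\log\Pp(T_n\ge x)\sim-\lambda_n(x)$ in the larger centered Feller class. Both statements leave a factor $e^{o(x^2)}$ undetermined, which \eqref{eq:MD} reduces to $1+o(1)$ under (A). The saddlepoint approximation of \cite{JSZ04} treats a different regime, with $x/\sqrt n$ fixed and under a smoothness condition. The second formula in \eqref{eq:MD} agrees with the Gaussian tails described for the limiting density in \cite{LMRS73}; see also \cite{MMW26}.

Several ingredients of the proofs are known. We use Lindeberg's replacement scheme, smoothing by a part of the sample in the manner of Bergstr\"om \cite{Ber45}, the representation of \cite{LWZ81}, and Stone's approach to local limit theorems \cite{Stone65}. The linear statistics $\sum_ig(bX_i)$ are those of \cite{Shao97}. Integration over the scale $b$ appears in \cite{LMRS73} and in the method of mixtures \cite{dlPLS09}.

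\subsection{Side results}
Two exact formulas may be useful elsewhere. Lemma \ref{lem:rep} shows that, for each $n$, the limit $T$ is itself a self-normalized function of $n+1$ independent vectors, $n$ of which are identically distributed. This is what removes the term $n^{-1}$. Lemma \ref{lem:abel} shows that, for an arbitrary sample and $x>0$,
\[
\Pp(T_n>x)=\frac x\pi\int_0^\infty\E\Big(\sum_{i=1}^ng(bX_i)-x^2\Big)_+^{-1/2}\,\frac{db}b .
\]
This identity replaces the supremum over $b$, which is the usual source of loss, by an integral.

\subsection{Organization}
Section \ref{sec:prelim} compares one summand with the generator of the stable law and gives the representation of $T$. Theorems \ref{thm:BE} and \ref{thm:rates} are proved in Section \ref{sec:BE}, and Theorems \ref{thm:MD} and \ref{thm:cramer} in Section \ref{sec:MD}. The Appendix contains two lemmas from Fourier analysis.

\section{Notations and Preliminaries}\label{sec:prelim}
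The letters $c$ and $C$ denote positive constants which may change from line to line. For a bounded function $\psi\in C^2(\R)$, possibly complex valued, let
\begin{align*}
L\psi&=m\psi'(0)+\int_\R\big(\psi(u)-\psi(0)-u\psi'(0)\one_{|u|\le1}\big)\nu(du),\\
\|\psi\|&=|\psi'(0)|+\sup_{|u|\le1}|\psi''(u)|+\int_\R|\psi'(u)|\,du.
\end{align*}
By the choice of $m$, moving the truncation level from $1$ to $r$ changes the drift from $m$ to $mr^{1-\alpha}$. It follows that $L(\psi(r\,\cdot))=r^\alpha L\psi$ for $r>0$. It also follows that, for $0<r\le1$,
\begin{equation}\label{eq:trunc}
\int_{|u|>r}(\psi(u)-\psi(0))\,\nu(du)=L\psi-mr^{1-\alpha}\psi'(0)+O\Big(r^{2-\alpha}\sup_{|u|\le1}|\psi''(u)|\Big).
\end{equation}

\begin{lem}\label{lem:gen}
For every random variable $Y$, every real $n>0$ and every $\psi$ with $\|\psi\|<\infty$,
\[
\big|n(\E\psi(Y)-\psi(0))-L\psi\big|\le\|\psi\|\,\delta(Y,n).
\]
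\end{lem}

\begin{proof}
For $u>0$, let $N_Y(u)=n\Pp(Y>u)$ and $N(u)=pu^{-\alpha}$. For $u<0$, let $N_Y(u)=-n\Pp(Y<u)$ and $N(u)=-q|u|^{-\alpha}$. Then $D=N_Y-N$ and, by Fubini's theorem,
\begin{gather*}
n(\E\psi(Y)-\psi(0))=\int_\R\psi'N_Y,\qquad n\E w(Y)=\int_{-1}^1N_Y,\\
L\psi=(m+p-q)\psi'(0)+\int_\R\big(\psi'(u)-\psi'(0)\one_{|u|\le1}\big)N(u)\,du.
\end{gather*}
The difference to be estimated is thus
\[
\psi'(0)\big(n\E w(Y)-(m+p-q)\big)+\int_{-1}^1(\psi'-\psi'(0))D+\int_{|u|>1}\psi'D,
\]
and the result follows from \eqref{eq:delta}.
\end{proof}

\begin{lem}\label{lem:size}
Let $a\to\infty$. Under {\rm(A)}, $\delta(X/a,1/G(a))\to0$. Under {\rm(B)}, $\delta(X/a,a^\alpha)=O(a^{-\sigma}\ell(a))$.
\end{lem}

\begin{proof}
Under (A), $D\to0$ pointwise. By monotonicity of the tails, the convergence is uniform outside any neighborhood of $0$. Fix $\alpha'\in(\alpha,2)$. Potter's bounds \cite[Theorem 1.5.6]{BGT87} and the fact that $a^{\alpha'}G(a)\to\infty$ give $|D(u)|\le C|u|^{-\alpha'}$ for $|u|\le1$ and large $a$. So the first two terms of \eqref{eq:delta} tend to $0$. The third one tends to $0$ by the two limits in (A).

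Under (B), $|D(u)|\le C\min(|u|^{-\alpha},a^{-\gamma}|u|^{-\alpha-\gamma})$. The first two terms of \eqref{eq:delta} are then $O(a^{-\min(\gamma,2-\alpha)})$, with an additional factor $\log a$ if $\gamma=2-\alpha$. The third term vanishes if $X$ is symmetric. If $\alpha\ge1$, the centering in (A) shows that it equals $|\int_{|u|>1}D|=O(a^{-\gamma})$. If $\alpha<1$, it equals $|\int_{-1}^1D|=O(a^{-\min(\gamma,1-\alpha)})$, with an additional factor $\log a$ if $\gamma=1-\alpha$.
\end{proof}

\begin{lem}\label{lem:K}
Let $p>0$ if $\alpha<1$. Then $K(0+)=0$, $K''>0$ on $(0,\infty)$, and $K'$ maps $(0,\infty)$ onto $\R$. In particular, $K$ has a unique positive zero $\tau$, $K'(\tau)>0$, and $K<0$ on $(0,\tau)$. Also, $\operatorname{Re}K(t+is)<K(t)$ for $t>0$ and real $s\ne0$.
\end{lem}

\begin{proof}
Dominated convergence gives $K(0+)=0$, and $K''(t)=\int g^2e^{tg}d\nu>0$. We apply monotone convergence to
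\[
K'(t)-K'(1)=\int g\,(e^{tg}-e^g)\,d\nu.
\]
As $t\to0$ the limit is $-\infty$, because $\int_{|u|>2}|g|\,d\nu=\infty$. As $t\to\infty$ it is $+\infty$. This comes from the interval $(0,2)$ if $p>0$. If $p=0$, then $\alpha>1$, and it comes from $\int_{-1}^0|g|\,d\nu=\infty$. Finally, $\operatorname{Re}K(t+is)-K(t)=\int(\cos(sg)-1)e^{tg}d\nu<0$.
\end{proof}

We now describe the representation of $T$. Let $\xi$ have law $\one_{|u|>1}\nu(du)$, which is a probability measure, and let $\epsilon$ be a random sign with $\Pp(\epsilon=1)=p$. Let $(R_t,R'_t)$ be the L\'evy process whose jumps are $(u,u^2)$, with intensity $\one_{|u|<1}\nu(du)$. The coordinate $R'$ is the sum of its jumps, and $R$ is the compensated sum of its jumps plus the drift $mt$. Let $(\rho,\rho')$ be the value of this process at a standard exponential time. All these objects are taken independent. Then $\E\rho=m$, $\E\rho^2<\infty$, $\rho'\ge0$ and $\E\rho'<\infty$. Put
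\[
Z=(\xi+\rho,\ \xi^2+\rho'),\qquad Z_0=(\epsilon+\rho,\ 1+\rho').
\]

\begin{lem}\label{lem:rep}
Let $n\ge1$, and let $Z_1,\dots,Z_n$ be independent copies of $Z$, independent of $Z_0$. If $(A,B)=Z_0+Z_1+\dots+Z_n$, then $A/\sqrt B$ has the law of $T$.
\end{lem}

\begin{proof}
Let $r$ be the $(n+1)$-th largest modulus of a point of $\Pi$. Then $\Gamma=r^{-\alpha}$ is distributed as a sum of $n+1$ independent standard exponential variables. Condition on $r$ and divide all the points by $r$. The $n$ largest points, listed in random order, become independent copies of $\xi$. The next one becomes a copy of $\epsilon$. The others form a Poisson process with intensity $\Gamma\one_{|u|<1}\nu(du)$. These three groups are conditionally independent. If $S$ is written with truncation level $r$, its drift is $mr^{1-\alpha}=rm\Gamma$. Hence $(S/r,V^2/r^2)$ has the law of
\[
\sum_{i=1}^n(\xi_i,\xi_i^2)+(\epsilon,1)+(R_\Gamma,R'_\Gamma),
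\]
where the summands are independent and $\Gamma$ is independent of $(R,R')$. The last summand is a sum of $n+1$ independent copies of $(\rho,\rho')$. Since $T$ does not change when the points are divided by $r$, the lemma follows.
\end{proof}

\section{Berry--Esseen Inequality for Self-Normalized Sums}\label{sec:BE}
Since $T_n$ is scale invariant, we replace $X$ by $X/a$ in the proof of Theorem \ref{thm:BE} and write
\[
\delta=\delta(X,n),\qquad \varepsilon=n^{-1/\alpha},\qquad \kappa=\varepsilon^{2-\alpha}+|p-q|\varepsilon.
\]
Until the end of that proof, constants depend only on $\alpha$ and $m$. We may assume that $n$ is large. Let $\mu$ be the law of $(X,X^2)$, and let $\mu'$ and $\mu_0$ be the images of the laws of $Z$ and $Z_0$ under $(s,v)\mapsto(\varepsilon s,\varepsilon^2v)$. All three are carried by $\mathbb H=\R\times[0,\infty)$.

The first lemma says that a fixed fraction of the sample acts on convex sets like a smooth density.

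\begin{lem}\label{lem:smooth}
Let $n/3\le k\le n$, and let $P$ be $\mu^{*k}$ or $\mu'^{*k}$. There is a sub-probability measure $\tilde P$ on $\mathbb H$ with the following properties. It has a density on $\R^2$ whose partial derivatives of order at most $3$ have $L^1$-norm at most $C$. Moreover,
\[
|P(\mathcal C)-\tilde P(\mathcal C)|\le C(\delta+e^{-cn})\quad\text{for every convex Borel set }\mathcal C\subset\R^2.
\]
\end{lem}

\begin{proof}
We suppose $p\ge1/2$; otherwise the same argument applies to the negative tail. We treat $P=\mu^{*k}$ first.

\textit{Step 1: coupling.} Write $X_i=Q(U_i)$, where the $U_i$ are independent and uniform on $(0,1)$, and $Q(y)=\inf\{u:\Pp(X>u)\le y\}$. Put $X_i^*=(p/(nU_i))^{1/\alpha}$. For $1\le j\le J=\lfloor\log_2(1/\varepsilon)\rfloor$, give the index $i\le k$ the label $j$ if $X_i^*\in[2^{-j},2^{1-j})$. This happens with probability $p(1-2^{-\alpha})2^{j\alpha}/n$. Given this label, $2^jX_i^*$ has density proportional to $u^{-1-\alpha}$ on $[1,2)$.

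For $u\ge2^{-j-1}$, we have $|n\Pp(X>u)-pu^{-\alpha}|\le4^{j+1}\delta$. Apply this at $u=(1\pm\eta_j)X_i^*$, where $\eta_j=C_14^j\delta$ and $C_1$ is a large constant. Since $nU_i=p(X_i^*)^{-\alpha}$, we obtain
\begin{equation}\label{eq:quantile}
|X_i-X_i^*|\le\eta_jX_i^*\quad\text{if $i$ has label $j$ and }\eta_j\le1/2.
\end{equation}
Let $j^*$ be the smallest label carried by at least $12$ indices, with $j^*=\infty$ if there is none. The number $N_j$ of indices with label $j$ is binomial with mean at least $c2^{j\alpha}$. Hence, for $j\le J$,
\begin{equation}\label{eq:jstar}
\Pp(j^*>j)\le e^{12}\,\E e^{-N_j}\le C\exp(-c2^{j\alpha}).
\end{equation}
In particular, $\Pp(j^*=\infty)\le Ce^{-cn}$.

\textit{Step 2: construction of $\tilde P$.} On $\{j^*<\infty\}$, modify $\sum_{i\le k}(X_i,X_i^2)$ by replacing $X_i$ with $X_i^*$ for the first $12$ indices with label $j^*$. Let $\tilde P$ be the law of the modified sum, restricted to this event.

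Condition on all the labels, with $j^*=j$. The $U_i$ remain independent. So the modified sum is $M_j\Theta+W$, where $M_j=\operatorname{diag}(2^{-j},4^{-j})$, $\Theta$ is the vector of Lemma \ref{lem:vdc}, and $W$ is independent of $\Theta$. By that lemma, the derivatives of order at most $3$ of the conditional density have $L^1$-norm at most $C4^{3j}$. These bounds are summable against \eqref{eq:jstar}.

If $\eta_j\le1/2$, then by \eqref{eq:quantile} the original sum is $M_j(\Theta+e)+W$, with $|e|\le C\eta_j$. Exactly one of the two sums lies in $\mathcal C$ only if $\Theta$ is within distance $C\eta_j$ of the boundary of the convex set $M_j^{-1}(\mathcal C-W)$. Since $\Theta$ has a bounded density with compact support, this has conditional probability at most $C\eta_j$. The same bound is trivial if $\eta_j>1/2$. Summing against \eqref{eq:jstar} completes the proof for $\mu^{*k}$.

For $\mu'^{*k}$, apply the construction to the variables $\varepsilon\xi_i$, and include the contributions of $(\rho_i,\rho_i')$ in $W$. Here $\varepsilon\xi_i=X_i^*$ for every labelled index, so $e=0$.
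\end{proof}

\begin{lem}\label{lem:step}
Let $f:\R^2\to[0,1]$ be of class $C^3$, with partial derivatives of order at most $3$ bounded by $C$. Suppose that $\psi_z(u)=f(z+(u,u^2))$ has total variation at most $2$ for every $z\in\mathbb H$. Then, for $z\in\mathbb H$,
\[
\Big|\int f(z+\cdot)\,d(\mu-\mu')\Big|\le\frac{C(\delta+\kappa)}n,\qquad \Big|\int f(z+\cdot)\,d\mu_0-f(z)\Big|\le C\kappa .
\]
\end{lem}

\begin{proof}
We have $\|\psi_z\|\le C$, so Lemma \ref{lem:gen} gives
\[
n\Big(\int f(z+\cdot)\,d\mu-f(z)\Big)=L\psi_z+O(\delta).
\]
For $\mu'$, let $\chi(u)=\partial_1f(z+(u,u^2))$, so that $\chi(0)=\psi_z'(0)$. A Taylor expansion in $(\varepsilon\rho,\varepsilon^2\rho')$, which is independent of $\xi$, gives
\[
\int f(z+\cdot)\,d\mu'=\E\psi_z(\varepsilon\xi)+m\varepsilon\,\E\chi(\varepsilon\xi)+O(\varepsilon^2).
\]
The law of $\varepsilon\xi$ is $n^{-1}\one_{|u|>\varepsilon}\nu(du)$. Applying \eqref{eq:trunc} to $\psi_z$ and to $\chi$, we get
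\begin{align*}
n\big(\E\psi_z(\varepsilon\xi)-f(z)\big)&=L\psi_z-m\varepsilon^{1-\alpha}\chi(0)+O(\varepsilon^{2-\alpha}),\\
n\big(\E\chi(\varepsilon\xi)-\chi(0)\big)&=O(1+\varepsilon^{1-\alpha}).
\end{align*}
Since $n\varepsilon=\varepsilon^{1-\alpha}$, the terms in $\chi(0)$ cancel, and
\[
n\Big(\int f(z+\cdot)\,d\mu'-f(z)\Big)=L\psi_z+O(\varepsilon^{2-\alpha}+|m|\varepsilon).
\]
Now $|m|\varepsilon\le C\kappa$, because $m$ is a multiple of $p-q$ if $\alpha\ne1$, and $\varepsilon=\varepsilon^{2-\alpha}$ if $\alpha=1$. This proves the first bound. By Taylor's formula, the second quantity is $O(|p-q+m|\varepsilon+\varepsilon^2)=O(\kappa)$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:BE}.}
Replacing $X$ by $-X$ changes $(p,q,m)$ into $(q,p,-m)$ and leaves $\delta$ unchanged. It is therefore enough to consider $x\ge0$. The set
\[
\mathcal C_x=\{(s,v)\in\mathbb H:\ s\le x\sqrt v\}
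\]
is convex and invariant under $(s,v)\mapsto(\varepsilon s,\varepsilon^2v)$. We have $\Pp(T_n\le x)=\mu^{*n}(\mathcal C_x)$ and, by Lemma \ref{lem:rep}, $\Pp(T\le x)=(\mu'^{*n}*\mu_0)(\mathcal C_x)$.

Let $k=\lfloor n/2\rfloor$ and consider the four measures
\[
\mu^{*n},\qquad \mu^{*k}*\mu'^{*(n-k)},\qquad \mu'^{*n},\qquad \mu'^{*n}*\mu_0 .
\]
Two consecutive ones have the form $P*Q_1$ and $P*Q_2$. The common factor $P$ is $\mu^{*k}$, then $\mu'^{*(n-k)}$, then $\mu'^{*n}$. Take $\tilde P$ from Lemma \ref{lem:smooth} and put $f(z)=\tilde P(\mathcal C_x-z)$. Then, for $i=1,2$,
\[
\Big|(P*Q_i)(\mathcal C_x)-\int f\,dQ_i\Big|\le C(\delta+e^{-cn}).
\]
The function $f$ has the derivative bounds required in Lemma \ref{lem:step}. For $(s,v)\in\mathbb H$, the set $\{u:\ s+u>x\sqrt{v+u^2}\}$ is an interval, since $u\mapsto\sqrt{v+u^2}$ is convex. Thus each $\psi_z$, with $z\in\mathbb H$, is an average of functions of total variation at most $2$, and Lemma \ref{lem:step} applies.

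In the first two comparisons, we pass from $Q_1$ to $Q_2$ by replacing at most $n$ factors $\mu$ with $\mu'$, one at a time. In the last one, we add the single factor $\mu_0$. In each case $|\int f\,d(Q_1-Q_2)|\le C(\delta+\kappa)$. Since $e^{-cn}\le C\kappa$, the theorem follows. $\square$

\medskip
\noindent\textit{Proof of Theorem \ref{thm:rates}.}
The upper bound follows from Theorem \ref{thm:BE} with $a=n^{1/\alpha}$ and Lemma \ref{lem:size}. Note that $\sigma\le1$ whenever $p\ne q$.

Now let $X$ have one of the laws \eqref{eq:P1} and \eqref{eq:P2}. Then $|X|\ge1$, and integration against the explicit density gives
\[
\E\cos(tX)=1-A|t|^\alpha-(B+o(1))|t|^{\alpha+\sigma},\qquad t\to0,
\]
with $A>0$ and $B\neq0$. For $\omega>0$, let $\mathcal N_\omega$ be normal with mean $\omega$ and variance $2$, independent of $X$. By dominated convergence, as $b\to0$,
\[
\phi_\omega(b):=\E\big[\cos(\omega bX)e^{-b^2X^2}\big]=\E\cos(b\mathcal N_\omega X)=1-A_\omega b^\alpha-(B_\omega+o(1))b^{\alpha+\sigma},
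\]
where $A_\omega=A\,\E|\mathcal N_\omega|^\alpha$ and $B_\omega=B\,\E|\mathcal N_\omega|^{\alpha+\sigma}$. Also $|\phi_\omega(b)|\le e^{-b^2}$, so the range $b\ge b_0$ contributes an exponentially small amount to the next integral, for any fixed $b_0>0$. On $(0,b_0)$, the substitution $b=n^{-1/\alpha}r$ and dominated convergence give
\begin{gather*}
\int_0^\infty\big(\phi_\omega(b)^n-(1-A_\omega b^\alpha)_+^n\big)\frac{db}b=-(c_\omega+o(1))\,n^{-\sigma/\alpha},\\
c_\omega=\frac{\Gamma(1+\sigma/\alpha)}\alpha\,B_\omega A_\omega^{-1-\sigma/\alpha}.
\end{gather*}
The number $c_\omega$ is a fixed non-zero multiple of $(\|\mathcal N_\omega\|_{L^{\alpha+\sigma}}/\|\mathcal N_\omega\|_{L^\alpha})^{\alpha+\sigma}$. This ratio exceeds $1$ and tends to $1$ as $\omega\to\infty$. We can therefore choose $\omega,\omega'>0$ with $c_\omega\ne c_{\omega'}$. Let
\[
h(z)=\int_0^\infty\big(\cos(\omega bz)-\cos(\omega'bz)\big)e^{-b^2}\,\frac{db}b .
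\]
Integration by parts gives $\omega\int_0^\infty\sin(\omega bz)e^{-b^2}db=z^{-1}+O(|z|^{-3})$ as $|z|\to\infty$, so $h'$ is integrable. Changing $b$ into $bV_n$ and using the symmetry of $X$ and Frullani's formula, we find
\[
\E h(T_n)=\int_0^\infty(\phi_\omega^n-\phi_{\omega'}^n)\,\frac{db}b=\frac1\alpha\log\frac{A_{\omega'}}{A_\omega}+(c_{\omega'}-c_\omega+o(1))\,n^{-\sigma/\alpha}.
\]
Since $\Delta_n\to0$, the constant term equals $\E h(T)$. The lower bound now follows from $|\E h(T_n)-\E h(T)|\le\Delta_n\int_\R|h'|$. $\square$

\section{Exact Moderate Deviations and the Cram\'er Zone}\label{sec:MD}
We write $z_+^{-1/2}$ for $z^{-1/2}$ if $z>0$, and for $0$ otherwise. Let
\[
Y_b=2bS_n-b^2V_n^2=\sum_{i=1}^ng(bX_i).
\]
We will use repeatedly that $Y_b/b$ is non-increasing in $b$.

\begin{lem}\label{lem:abel}
For every $x>0$,
\[
\one_{T_n>x}=\frac x\pi\int_0^\infty(Y_b-x^2)_+^{-1/2}\,\frac{db}b .
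\]
\end{lem}

\begin{proof}
If $T_n\le x$, then $Y_b\le x^2$ for all $b>0$, and both sides vanish. Otherwise $Y_b-x^2=V_n^2(b-b_1)(b_2-b)$, with $0<b_1<b_2$ and $b_1b_2=x^2/V_n^2$. The substitution $b=(b_1+b_2)/2+(b_2-b_1)\cos(s)/2$ gives
\[
\int_{b_1}^{b_2}\frac{db}{b\sqrt{(b-b_1)(b_2-b)}}=\frac\pi{\sqrt{b_1b_2}}=\frac{\pi V_n}x .\qedhere
\]
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:MD}.}
Put $y=x^2$. Since $y/n\to0$, there are $b_n\to0$ such that $nG(1/b_n)\sim y/K'(\tau)$. Let $M$ be a large constant, chosen in Step 2, and let $b_\pm=b_ne^{\pm M}$.

\textit{Step 1: the exponent for $b\in[b_-,b_+]$.} Let $\psi_t=e^{tg}$ and $\vartheta=u\,\frac d{du}$. Then $L\psi_t=K(t)$. Differentiating the scaling relation of $L$ gives $L(\vartheta^j\psi_t)=\alpha^jK(t)$. By Lemmas \ref{lem:gen} and \ref{lem:size}, for $j=0,1,2$,
\begin{equation}\label{eq:phiK}
\frac{(b\,\partial_b)^j(\varphi(b,t)-1)}{G(1/b)}\longrightarrow\alpha^jK(t)\qquad(b\to0),
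\end{equation}
locally uniformly in $\operatorname{Re}t>0$. Consequently,
\[
\Phi_n(v,t):=\frac ny\log\varphi(b_ne^v,t)-t\ \longrightarrow\ \Phi(v,t):=e^{\alpha v}\frac{K(t)}{K'(\tau)}-t,
\]
together with two derivatives in $v$, uniformly for $|v|\le M$ and $t$ in compact subsets of $\{\operatorname{Re}t>0\}$. By analyticity, the derivatives in $t$ converge as well.

By Lemma \ref{lem:K}, $\Phi(v,\cdot)$ has a unique minimum point $t(v)$ in $(0,\infty)$. It is decreasing in $v$, and $t(0)=\tau$. Let $I(v)=\Phi(v,t(v))$. Then $I'(v)=\alpha e^{\alpha v}K(t(v))/K'(\tau)$, which is positive for $v<0$ and negative for $v>0$. With $\varsigma^2(v)=\partial_t^2\Phi(v,t(v))$, we have
\[
I(0)=-\tau,\qquad I''(0)=\partial_v^2\Phi(0,\tau)-\frac{(\partial_v\partial_t\Phi(0,\tau))^2}{\varsigma^2(0)}=-\frac{\alpha^2}{\varsigma^2(0)}.
\]
For large $n$, the convex function $\Phi_n(v,\cdot)$ has a minimum point $t_n(v)$, which converges uniformly to $t(v)$. The minimum value $I_n(v)$ converges to $I(v)$ in $C^2[-M,M]$. In particular, $I_n$ attains its maximum at a point $v_n\to0$.

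\textit{Step 2: the other values of $b$.} We show that, for $M$ large enough and then $n$ large enough,
\begin{gather}
\Pp\big(Y_b>y/2\text{ for some }b\notin[b_-,b_+]\big)\le2e^{-(\tau+1)y},\label{eq:outside}\\
\lambda_n(x)=-yI_n(v_n).\label{eq:lambda}
\end{gather}
If $Y_b>0$ for some $b\ge b_+$, then $Y_{b_+}>0$. Since $K(\tau/2)<0$, for large $M$ and $n$,
\begin{equation}\label{eq:large}
\Pp(Y_{b_+}>0)\le\varphi(b_+,\tau/2)^n=\exp\Big(y\Big(e^{\alpha M}\frac{K(\tau/2)}{K'(\tau)}+o(1)\Big)\Big)\le e^{-(\tau+1)y}.
\end{equation}
If $Y_b>y/2$ for some $b\le b_-$, then $Y_{2^{-j}b_-}>y/4$ for some $j\ge1$. By \eqref{eq:phiK}, there is $C_0$, independent of $M$, such that $|\varphi(b,t)-1|\le C_0G(1/b)$ for small $b$ and $\tau\le t\le4\tau+8$. With $t=2\tau+4$, Markov's inequality gives
\begin{align*}
\Pp(Y_b>y/4)&\le\frac{\E(e^{tY_b}-1)^2}{(e^{ty/4}-1)^2}=\frac{\varphi(b,2t)^n-2\varphi(b,t)^n+1}{(e^{ty/4}-1)^2}\\
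&\le Ce^{-(\tau+2)y}\,nG(1/b)\,e^{C_0nG(1/b)}.
\end{align*}
By Potter's bounds, $\sum_{j\ge1}G(2^j/b_-)\le CG(1/b_-)$. Moreover, $nG(1/b_-)\sim ye^{-\alpha M}/K'(\tau)$. We take $M$ so large that $C_0e^{-\alpha M}/K'(\tau)<1/2$. Summing over $b=2^{-j}b_-$ then proves \eqref{eq:outside}.

For $b\le b_-$, the choice $t=\tau+2$ gives $ty-n\log\varphi(b,t)\ge(\tau+1)y$. For $b\ge b_+$, the choice $t=\tau b_+/(2b)$ gives $tY_b\le\tau Y_{b_+}/2$, so the same inequality follows from \eqref{eq:large}. Since $-I_n(v_n)\to\tau$, the infimum defining $\lambda_n(x)$ is attained in $[b_-,b_+]$. This proves \eqref{eq:lambda}.

\textit{Step 3: a local estimate.} Fix $h\in(0,1)$ and let
\[
k(z)=\frac1h\int_0^h(z-r)_+^{-1/2}\,dr.
\]
This function is bounded and continuous, and it vanishes for $z\le0$. Its Laplace transform is
\[
\widehat k(t)=\int_\R e^{-tz}k(z)\,dz=\sqrt{\frac\pi t}\;\frac{1-e^{-th}}{th}.
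\]
Let $b=b_ne^v$ and $t=t_n(v)$. Denote by $\tilde\E$ the expectation under the probability measure with density $e^{tY_b}/\varphi(b,t)^n$. Then
\[
\E k(Y_b-y)=e^{yI_n(v)}\,\tilde\E\big[e^{-t(Y_b-y)}k(Y_b-y)\big].
\]
Under this measure, $Y_b-y$ is centered. For $s$ in a compact set and $n$ large, its characteristic function is $\exp\big(y(\Phi_n(v,t+is)-\Phi_n(v,t))\big)$. By Step 1 and Lemma \ref{lem:K}, Lemma \ref{lem:llt} applies along any convergent sequence of values of $v$. Hence, uniformly for $|v|\le M$,
\[
\E k(Y_b-y)\sim e^{yI_n(v)}\frac{\widehat k(t(v))}{\sqrt{2\pi y}\,\varsigma(v)}.
\]
Since $I_n\to I$ in $C^2$, Laplace's method and \eqref{eq:lambda} give
\begin{equation}\label{eq:window}
\int_{b_-}^{b_+}\E k(Y_b-y)\,\frac{db}b\sim e^{-\lambda_n(x)}\frac{\widehat k(\tau)}{\sqrt{2\pi y}\,\varsigma(0)}\sqrt{\frac{2\pi\varsigma^2(0)}{\alpha^2y}}=\frac{\widehat k(\tau)}{\alpha y}\,e^{-\lambda_n(x)}.
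\end{equation}
The same holds for $k(\cdot+h)$, with $\widehat k(\tau)$ replaced by $e^{\tau h}\widehat k(\tau)$.

\textit{Step 4: proof of \eqref{eq:MD}.} The function $H(r)=r^{-1/2}\Pp(T_n>\sqrt r)$ is non-increasing. Averaging it over $[y,y+h]$ and over $[y-h,y]$, and using Lemma \ref{lem:abel}, we get
\[
\frac1\pi\int_0^\infty\E k(Y_b-y)\,\frac{db}b\le H(y)\le\frac1\pi\int_0^\infty\E k(Y_b-y+h)\,\frac{db}b .
\]
By Lemma \ref{lem:abel} again, for $r\ge y/2\ge1$, the quantity
\[
\frac1\pi\int_{b\notin[b_-,b_+]}(Y_b-r)_+^{-1/2}\,\frac{db}b
\]
is at most the indicator of the event in \eqref{eq:outside}. So the values $b\notin[b_-,b_+]$ contribute at most $2e^{-(\tau+1)y}$ to each bound on $H(y)$. This is negligible, because $\lambda_n(x)\sim\tau y$. By \eqref{eq:window}, all the limit points of $\pi\alpha y\,e^{\lambda_n(x)}H(y)$ lie between $\widehat k(\tau)$ and $e^{\tau h}\widehat k(\tau)$. Both ends tend to $\sqrt{\pi/\tau}$ as $h\to0$, which proves the first formula in \eqref{eq:MD}.

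For $T$, take $Y_b=2bS-b^2V^2$, so that $\E e^{tY_b}=e^{b^\alpha K(t)}$. Repeat the argument with $\varphi(b,t)^n$ replaced by $e^{b^\alpha K(t)}$, with $nG(1/b)$ replaced by $b^\alpha$, and with $b_n^\alpha=y/K'(\tau)$. Now $\Phi_n=\Phi$ exactly, so the exponent is $\tau y$. This proves the second formula.

\textit{Step 5: proof of \eqref{eq:lundberg}.} The function $\varphi(b,\cdot)$ is strictly convex and equals $1$ at $t=0$. By \eqref{eq:phiK}, for small $b$ it takes the value $1$ at exactly one positive point $t_b$. This point is continuous in $b$ and tends to $\tau$ as $b\to0$. Write $s_n(v)=t_{b_ne^v}$. Then
\[
I_n(v)\le\Phi_n(v,s_n(v))=-s_n(v),
\]
with equality if $\partial_t\Phi_n(v,s_n(v))=0$. This derivative is continuous in $v$ and converges uniformly to $e^{\alpha v}-1$, so it vanishes at some point $v_n'\to0$. By \eqref{eq:lambda},
\[
s_n(v_n)\le\lambda_n(x)/y\le s_n(v_n').
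\]
Thus $\lambda_n(x)=y\,s_n(v_n'')$ for some $v_n''$ between $v_n$ and $v_n'$. Taking $b=b_ne^{v_n''}$ gives \eqref{eq:lundberg}. $\square$

\medskip
\noindent\textit{Proof of Theorem \ref{thm:cramer}.}
By passing to subsequences, it suffices to treat sequences $x\in[0,x_n]$ which either are bounded or tend to infinity. By \eqref{eq:MD}, $\Pp(T>x)>0$ for all $x$. The bounded case thus follows from $\Delta_n\to0$. If $x\to\infty$ and $x=o(\sqrt n)$, Theorem \ref{thm:MD} gives
\begin{equation}\label{eq:ratio}
\frac{\Pp(T_n>x)}{\Pp(T>x)}\sim e^{-x^2(t_b-\tau)},\qquad\text{where }\ b^\alpha\sim\frac{x^2}{nK'(\tau)}.
\end{equation}
By Lemmas \ref{lem:gen} and \ref{lem:size}, uniformly for $t$ near $\tau$,
\[
b^{-\alpha}(\varphi(b,t)-1)=K(t)+O(b^\sigma\ell(1/b)).
\]
Since $K'(\tau)>0$, we get $t_b-\tau=O(b^\sigma\ell(1/b))$. The exponent in \eqref{eq:ratio} is therefore $O(x^2(x^2/n)^{\sigma/\alpha}\ell(n))$, which tends to $0$ in the stated zone.

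For the laws \eqref{eq:P1} and \eqref{eq:P2}, put $F_t(u)=\cosh(2tu)e^{-tu^2}-1$. Then $K(t)=\alpha\int_0^\infty F_t(u)u^{-1-\alpha}du$, and $F_t(u)=(2t^2-t)u^2+O(u^4)$ near $0$. Direct integration gives
\[
b^{-\alpha}(\varphi(b,t)-1)=K(t)+b^\sigma(K_1(t)+o(1)),
\]
locally uniformly in $t>0$, where
\[
K_1(t)=\begin{cases}-\dfrac{\alpha}{2-\alpha}(2t^2-t)&\text{for \eqref{eq:P1}},\\[2mm] (\alpha+\gamma)\displaystyle\int_0^\infty F_t(u)u^{-1-\alpha-\gamma}du&\text{for \eqref{eq:P2}}.\end{cases}
\]
Hence $t_b-\tau=-b^\sigma(K_1(\tau)+o(1))/K'(\tau)$. By \eqref{eq:ratio}, formula \eqref{eq:correction} holds with
\[
\theta=K_1(\tau)K'(\tau)^{-1-\sigma/\alpha}.
\]

It remains to check that $K_1(\tau)\ne0$. Since $F_{1/2}<0$ on $(0,\infty)$, we have $\tau>1/2$. This settles the case \eqref{eq:P1}. The function $u^{-2}\log\cosh(2\tau u)$ decreases from $2\tau^2$ to $0$, so $F_\tau$ is positive on some interval $(0,u_*)$ and negative on $(u_*,\infty)$. As $K(\tau)=0$, in the case \eqref{eq:P2} we obtain
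\[
K_1(\tau)=(\alpha+\gamma)\int_0^\infty F_\tau(u)u^{-1-\alpha}(u^{-\gamma}-u_*^{-\gamma})\,du>0.\qquad\square
\]

\begin{rem}
(i) For $x>0$, Student's statistic exceeds $x$ exactly when $T_n>x\sqrt{n/(n+x^2-1)}$. Theorem \ref{thm:MD} therefore also gives its exact tail asymptotics for $1\ll x\ll\sqrt n$.

(ii) For $\alpha=2$ and $\tau=1/2$, the second formula in \eqref{eq:MD} reads $e^{-x^2/2}/(\sqrt{2\pi}\,x)$, which is the asymptotic tail of the standard normal law.
\end{rem}

\section{Appendix}

\begin{lem}\label{lem:vdc}
Let $\zeta_1,\dots,\zeta_{12}$ be independent, with density proportional to $u^{-1-\alpha}$ on $[1,2]$. Then $\Theta=\sum_i(\zeta_i,\zeta_i^2)$ has a compactly supported density of class $C^3$ on $\R^2$.
\end{lem}

\begin{proof}
Let $s=(s_1,s_2)\in\R^2$ and consider the phase $s_1u+s_2u^2$ on $[1,2]$. If $|s_2|\ge|s_1|/8$, its second derivative is at least $c|s|$ in modulus. Otherwise its first derivative is monotone and at least $c|s|$ in modulus. Van der Corput's lemma \cite[Chapter VIII, Section 1.2]{Stein93} gives
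\[
\big|\E e^{i(s_1\zeta_1+s_2\zeta_1^2)}\big|\le C(1+|s|)^{-1/2}.
\]
The characteristic function of $\Theta$ is thus $O((1+|s|)^{-6})$, and its product with $|s|^3$ is integrable on $\R^2$.
\end{proof}

For a continuous function $f$ on $\R$, let $\|f\|_*=\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|f|$. The next lemma is a version of Stone's local limit theorem for triangular arrays. The proof follows \cite[Chapter 10]{Bre68}.

\begin{lem}\label{lem:llt}
Let $y_n\to\infty$, and let $W_n$ be centered random variables. Suppose that on each compact interval, for large $n$, $\E e^{isW_n}=e^{y_n\Psi_n(s)}$, where $\Psi_n(0)=0$ and $\Psi_n\to\Psi$ in $C^2$. Suppose also that $\Psi''(0)=-\varsigma^2<0$ and that $\operatorname{Re}\Psi(s)<0$ for $s\ne0$. If $f_n$ and $f$ are continuous, $\|f\|_*<\infty$ and $\|f_n-f\|_*\to0$, then
\[
\sqrt{2\pi y_n}\,\varsigma\;\E f_n(W_n)\longrightarrow\int_\R f .
\]
\end{lem}

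\begin{proof}
For each $A>0$ and large $n$, we have $|\E e^{isW_n}|\le e^{-c_Ay_ns^2}$ on $[-A,A]$. Moreover, $\E e^{isW_n/\sqrt{y_n}}\to e^{-\varsigma^2s^2/2}$. Let $f_0$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion and dominated convergence give
\[
\sqrt{2\pi y_n}\,\varsigma\;\E f_0(W_n)\longrightarrow\int_\R f_0,\qquad \sup_{z\in\R}|\E f_0(W_n-z)|\le\frac C{\sqrt{y_n}}.
\]
Take the strictly positive function $f_0(z)=(\sin^2z+\sin^2(\sqrt2z))/z^2$. The second estimate gives $\sup_z\Pp(z\le W_n\le z+1)\le C/\sqrt{y_n}$. Therefore $\sqrt{y_n}\,|\E h(W_n)|\le C\|h\|_*$ for every continuous $h$.

Apply the first estimate to $f_0(z)e^{isz}$, for each real $s$. By L\'evy's continuity theorem, the finite measures $\sqrt{2\pi y_n}\,\varsigma\,f_0(z)\Pp(W_n\in dz)$ converge weakly to $f_0(z)\,dz$. This proves the claim for a fixed continuous function with compact support. Such functions are dense for $\|\cdot\|_*$, so the general case follows from the bound just obtained.
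\end{proof}

\begin{thebibliography}{99}
\bibitem{BG96} V. Bentkus and F. G\"otze. The Berry--Esseen bound for Student's statistic. \emph{Ann. Probab.} 24, 1996.
\bibitem{Ber45} H. Bergstr\"om. On the central limit theorem in the space $R_k$, $k>1$. \emph{Skand. Aktuarietidskr.} 28, 1945.
\bibitem{BGT87} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Bre68} L. Breiman. \emph{Probability}. Addison-Wesley, 1968.
\bibitem{CG04} G. P. Chistyakov and F. G\"otze. Limit distributions of Studentized means. \emph{Ann. Probab.} 32, 2004.
\bibitem{CW92} G. Christoph and W. Wolf. \emph{Convergence Theorems with a Stable Limit Law}. Akademie Verlag, 1992.
\bibitem{dHP99} L. de Haan and L. Peng. Exact rates of convergence to a stable law. \emph{J. London Math. Soc.} 59, 1999.
\bibitem{dlPLS09} V. H. de la Pe\~na, T. L. Lai and Q.-M. Shao. \emph{Self-Normalized Processes}. Springer, 2009.
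\bibitem{GGM97} E. Gin\'e, F. G\"otze and D. M. Mason. When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.} 25, 1997.
\bibitem{Hall81} P. Hall. Two-sided bounds on the rate of convergence to a stable law. \emph{Z. Wahrsch. Verw. Gebiete} 57, 1981.
\bibitem{HW04} P. Hall and Q. Wang. Exact convergence rate and leading term in central limit theorem for Student's $t$ statistic. \emph{Ann. Probab.} 32, 2004.
\bibitem{JSW03} B.-Y. Jing, Q.-M. Shao and Q. Wang. Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.} 31, 2003.
\bibitem{JSZ04} B.-Y. Jing, Q.-M. Shao and W. Zhou. Saddlepoint approximation for Student's $t$-statistic with no moment conditions. \emph{Ann. Statist.} 32, 2004.
\bibitem{JSZ08} B.-Y. Jing, Q.-M. Shao and W. Zhou. Towards a universal self-normalized moderate deviation. \emph{Trans. Amer. Math. Soc.} 360, 2008.
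\bibitem{LWZ81} R. LePage, M. Woodroofe and J. Zinn. Convergence to a stable distribution via order statistics. \emph{Ann. Probab.} 9, 1981.
\bibitem{LMRS73} B. F. Logan, C. L. Mallows, S. O. Rice and L. A. Shepp. Limit distributions of self-normalized sums. \emph{Ann. Probab.} 1, 1973.
\bibitem{MMW26} M. Matsui, T. Mikosch and O. Wintenberger. Moments for self-normalized partial sums. arXiv:2609.03728, 2026.
\bibitem{Shao97} Q.-M. Shao. Self-normalized large deviations. \emph{Ann. Probab.} 25, 1997.
\bibitem{Shao99} Q.-M. Shao. A Cram\'er type large deviation result for Student's $t$-statistic. \emph{J. Theoret. Probab.} 12, 1999.
\bibitem{Stein93} E. M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.
\bibitem{Stone65} C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36, 1965.
\bibitem{SZ26} Z.-Y. Su and Y.-K. Zhao. Sharp high-dimensional self-normalized central limit theorems. arXiv:2611.31060, 2026.
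\end{thebibliography}

\end{document}
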